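\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbf{F}_\ell}
\newcommand{\Ql}{\mathbf{Q}_\ell}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\oR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Dbc}{\mathbf{D}^b_c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
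\DeclareMathOperator{\Pic}{Pic}

\title{Quillen theory on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By theorems of Venkov, Evens and Quillen, mod $\ell$ equivariant cohomology is a finitely generated algebra, determined up to $F$-isomorphism by the elementary abelian subgroups of the stabilizers.
  Illusie and Zheng proved the algebraic analogue for quotient stacks.
  We prove both statements for every Artin stack of finite type with separated diagonal over an algebraically closed field, allowing arbitrary singularities and stabilizers.
  On such a stack all Chern classes may be nilpotent, and we construct the required classes by gluing Frobenius powers of Dickson invariants across strata.
  Finite generation fails if the diagonal is not separated, and it fails with $\ell$-adic coefficients for a normal stack with affine diagonal.
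\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

\subsection{Finite generation}

Fix an algebraically closed field $k$ and a prime $\ell$ invertible in $k$.
By a \emph{stack} we mean an Artin stack of finite type over $k$ whose diagonal is quasi-compact and separated, as in \cite{LMB}.
Each étale cohomology group $\oH^n(X;\Z/\ell^m)$ of a stack $X$ is finite, but in the presence of stabilizers infinitely many of them can be nonzero.
The basic finiteness problem is therefore whether the cohomology \emph{ring} is finitely generated.
We show that it always is (see Subsect.~\ref{ssec:proofs}):

\begin{thmX}[Finite generation]\label{thm:A}
  Let $X$ be a stack and $\Lambda=\Z/\ell^m$.
  Then $\oH^*(X;\Lambda)$ is a finitely generated $\Lambda$-algebra, and $\oH^*(X;K)$ is a finitely generated module over it for every $K\in\Dbc(X;\Lambda)$.
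\end{thmX}

In particular, $\operatorname{Ext}^*(K,L)$ is a noetherian $\oH^*(X;\F)$-module for all $K,L\in\Dbc(X;\F)$.

The closest earlier results are the following.
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item \emph{Compact Lie groups.}
  In topology, finite generation is due to Venkov \cite{Venkov} and Evens \cite{Evens} for classifying spaces, and to Quillen \cite[Cor.~2.2]{Quillen} for equivariant cohomology.
  \item \emph{Quotient stacks.}
  Illusie and Zheng proved Theorem~\ref{thm:A} for $X=[Y/G]$, with $Y$ an algebraic space and $G$ an algebraic group \cite[Thm.~4.6]{IZ}.
  \item \emph{Smooth stacks, rational coefficients.}
  The question whether $\oH^*(X;\Ql)$ is finitely generated for $X$ with affine diagonal is stated in \cite[\S 1]{FG}.
  It is answered affirmatively there for smooth $X$ with quasi-affine diagonal \cite[Cor.~1.3]{FG}, as a consequence of a finiteness theorem for intersection complexes.
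\end{enumerate}

In the first two cases, the cohomology is a finite module over that of $BG$.
This method is not available on a general stack.
For example, neither the stack of prestable rational curves with at most two nodes \cite{Kresch} nor a $\Gm$-gerbe of infinite order \cite{EHKV} admits a representable morphism to any $B\mathrm{GL}_n$.
We are not aware of an earlier proof of Theorem~\ref{thm:A} even for smooth stacks with affine diagonal.

\subsection{Elementary abelian subgroups}

Write $\oH^*(X):=\oH^*(X;\F)$.
For an elementary abelian $\ell$-group $A$, an \emph{$A$-point} of $X$ is a morphism $\xi:BA\to X$.
Equivalently, it is a point $x\in X(k)$ together with a homomorphism $\rho:A\to G_x(k)$ to its stabilizer.
We call it \emph{faithful} if $\rho$ is injective.

Let $\oR^*(X)$ be the ring of families of classes $y_\xi\in\oH^*(BA)$ which are functorial in $A$ and locally constant in $\xi$ (Definition~\ref{defn:R}).
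Restriction defines a homomorphism $q:\oH^*(X)\to\oR^*(X)$.
Theorem~\ref{thm:A} comes together with the following structure theorem (see Theorems~\ref{thm:nilp} and \ref{thm:lift}):

\begin{thmX}[$F$-isomorphism]\label{thm:B}
  For every stack $X$, the homomorphism
  \[ q:\oH^*(X)\to\oR^*(X) \]
  is a uniform $F$-isomorphism.
  That is, there is an integer $e$ such that $a^{\ell^e}=0$ for every homogeneous $a\in\ker(q)$, and $y^{\ell^e}\in\operatorname{im}(q)$ for every homogeneous $y\in\oR^*(X)$.
\end{thmX}

The model for this statement is \cite[Thm.~6.2]{Quillen}.
Illusie and Zheng proved such a theorem, also with nonconstant coefficients, for quotients of separated algebraic spaces and for Deligne--Mumford stacks with finite inertia \cite[\S\S 6, 8]{IZ}.

Let $r(X)$ denote the largest rank of an elementary abelian $\ell$-subgroup of a stabilizer of $X$.
We obtain the analogue for stacks of Quillen's solution of the Atiyah--Swan conjecture:

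\begin{corX}\label{cor:C}
  Let $X$ be a nonempty stack.
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
    \item The Krull dimension of $\oH^{2*}(X)$ is $r(X)$.
    The series $\sum_n\dim\oH^n(X)\,t^n$ is a rational function with a pole of order $r(X)$ at $t=1$.
    \item For a morphism of stacks $f:Y\to X$, the ring $\oH^*(Y)$ is finite over $\oH^*(X)$ if and only if none of the maps $G_y(k)\to G_{f(y)}(k)$ kills an element of order $\ell$.
  \end{enumerate}
\end{corX}

\subsection{Sharpness}

Neither the hypothesis on the diagonal nor the one on the coefficients can be removed from Theorem~\ref{thm:A} (see Sect.~\ref{sec:ex}):

\begin{thmX}\label{thm:D}
  \leavevmode
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
    \item There is a smooth Deligne--Mumford curve $X$ of finite presentation over $k$, with non-separated diagonal, such that $\oH^*(X;\F)$ is not finitely generated.
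    \item There is a normal stack $X$ with affine diagonal such that $\oH^*(X;\Ql)$ is not finitely generated.
  \end{enumerate}
\end{thmX}

Thus the $\ell$-adic form of the question has a negative answer for singular stacks, while its form with finite coefficients always has a positive one.
The second example is a $\Gm$-gerbe of infinite order on a nodal threefold.
Gerbes of this kind are familiar from \cite{Brauer,EHKV}, and we claim no priority for either example.

\subsection{Method}

The key step is to show that a power of every $y\in\oR^*(X)$ comes from $\oH^*(X)$.
By noetherian induction we may assume this on an open substack $U$ and on its complement $Z$.
The obstruction to gluing the two lifts is a class on $Z$ with coefficients in the ring $i^*j_*\F$, where $i$ and $j$ are the inclusions.
We prove that this class is nilpotent, by testing it on $A$-points and computing in a smooth $A$-equivariant chart.
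Since the coefficients have characteristic $\ell$, sufficiently high Frobenius powers of the lifts then glue.

The Dickson invariants of the elementary abelian subgroups define elements of $\oR^*(X)$.
Their lifts replace the Chern classes of a faithful representation in Venkov's argument.

We use the results of \cite{IZ} for classifying stacks as input.
The open-closed argument for nilpotence (Lemma~\ref{lem:product}) is the one that Khan and Ravi apply to Chern classes of line bundles in the proof of \cite[Thm.~2.1]{KR}.
The passage from an $F$-isomorphism to finite generation, without a faithful representation, has precedents in topology: see Rector \cite{Rector} and Broto--Kitchloo \cite{BK}.

\subsection{Conventions and notation}

Coefficients are in $\F$ unless indicated otherwise, and Tate twists are trivialized.
We use the six operations of \cite{LO}; all functors are derived.
A complex is \emph{lisse} if its cohomology sheaves are locally constant of finite rank.
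Algebraic spaces are quasi-separated and of finite type over $k$.
An \emph{algebraic group} is a group scheme of finite type over $k$, not necessarily affine.
The letters $A$, $A'$ denote elementary abelian $\ell$-groups, the trivial group included.

Replacing $X$ by $X_{\mathrm{red}}$ changes neither its derived category nor its $A$-points.
We do this without comment in noetherian inductions.

\section{Dévissage}

\subsection{Classifying stacks}

By a \emph{commutative ring} in $\Dbc(X)$ we mean a commutative monoid $K$ for the tensor product on the triangulated category.
Then $\oH^*(X;K)$ is a graded-commutative algebra.
For example, $j_*\F$ is a commutative ring for every open immersion $j$, and so are its inverse images.

\begin{thm}[Illusie--Zheng]\label{thm:IZ}
  Let $G$ be an algebraic group.
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
    \item The algebra $\oH^*(BG)$ is finitely generated, and $\oH^*(BG;K)$ is a finite module over it for every $K\in\Dbc(BG)$.
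    \item Let $K$ be a commutative ring in $\Dbc(BG)$.
    A class in $\oH^n(BG;K)$ which vanishes on $BA$ for every $A\subseteq G(k)$ is nilpotent.
    \item Let $y_A\in\oH^n(BA)$, for $A\subseteq G(k)$, be classes compatible with inclusions and conjugations.
    Then for some $e\geq0$ there is a class in $\oH^*(BG)$ restricting to $y_A^{\ell^e}$ for every $A$.
  \end{enumerate}
\end{thm}

These are the finiteness theorem \cite[Thm.~4.6]{IZ} and the two structure theorems of \cite[\S 6]{IZ}, for the action of $G$ on a point.

\subsection{Gerbes}

To pass from classifying stacks to gerbes, we need generic base change in all degrees at once.

\begin{lem}\label{lem:gerbe}
  Let $X$ be a nonempty reduced stack and $K\in\Dbc(X)$.
  There is a nonempty open $U\subseteq X$ which is a gerbe $f:U\to S$ over a smooth connected scheme, such that for every $n$ the sheaf $R^nf_*(K|_U)$ is lisse and the maps
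  \[ R^nf_*(K|_U)_s\to\oH^n(U_s;K),\qquad s\in S(k), \]
  are bijective.
\end{lem}

Note that $U_s\simeq BG_x$ for any $x\in U_s(k)$, and that the conclusion persists when $S$ is shrunk.

\begin{proof}
  By \cite[Tag~06RC]{Stacks}, some dense open $U\subseteq X$ is a gerbe $f:U\to S$ over an algebraic space.
  This space is reduced, and $|U|\to|S|$ is a homeomorphism.
  Shrinking $S$, we may assume that it is a smooth connected scheme.

  Choose a smooth surjection $p:P\to U$ of constant relative dimension from an affine scheme, and put $M:=p_*\F$.
  Shrink $S$ so that $K$ and $p_!\F$ are lisse on $U$.
  By Poincaré duality $M$ is a shift of the dual of $p_!\F$.
  Hence it is lisse and its formation commutes with base change on $U$.

  Let $P_\bullet$ be the \v{C}ech nerve of $p$, with structure maps $h_a:P_a\to S$.
  The first projection $\mathrm{pr}:P_a\to P$ is a composite of $a$ base changes of $p$.
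  The projection formula therefore gives
  \begin{equation}\label{eq:nerve}
    \mathrm{pr}_*(K|_{P_a})\simeq p^*(K\otimes M^{\otimes a}),
  \end{equation}
  compatibly with passage to the fibres over $S$.

  Choose a finite étale cover of $P$, Galois over each connected component, which trivializes the cohomology sheaves of $p^*K$ and $p^*M$.
  Only finitely many simple lisse sheaves $L_1,\dots,L_c$ are trivialized by this cover.
  For every $a$, the complex \eqref{eq:nerve} is a finite iterated extension of shifts of the $L_i$.
  By Deligne's generic base change theorem \cite[Thm.~1.9]{Deligne}, we may shrink $S$ so that each $h_{0*}L_i$ is lisse and commutes with base change.
  The same then holds for $h_{a*}(K|_{P_a})$, simultaneously for all $a$.
  We conclude by comparing the descent spectral sequence
  \[ E_1^{a,b}=R^bh_{a*}(K|_{P_a})\Rightarrow R^{a+b}f_*(K|_U) \]
  with the one for $U_s$.
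\end{proof}

\subsection{Nilpotence}

\begin{lem}\label{lem:product}
  Let $i:Z\to X$ be a closed immersion with complement $U$, and $K$ a commutative ring in $\Dbc(X)$.
  If $a\in\oH^m(X;K)$ vanishes on $U$ and $b\in\oH^n(X;K)$ vanishes on $Z$, then $ab=0$.
\end{lem}

\begin{proof}
  By the localization triangle, $a:\F\to K[m]$ factors through $i_*\F$.
  So $a\otimes b$ factors through $\mathrm{id}\otimes b:i_*\F\to i_*\F\otimes K[n]$.
  By the projection formula this morphism is $i_*(i^*b)=0$.
\end{proof}

\begin{thm}[Nilpotence]\label{thm:nilp}
  Let $X$ be a stack, $K$ a commutative ring in $\Dbc(X)$, and $a\in\oH^n(X;K)$.
  If $\xi^*a=0$ for every $A$ and every faithful $A$-point $\xi$, then $a$ is nilpotent.
\end{thm}

\begin{proof}
  By noetherian induction and Lemma~\ref{lem:product}, it is enough to show that $a$ is nilpotent on some nonempty open.
  Take $f:U\to S$ as in Lemma~\ref{lem:gerbe} and choose $s\in S(k)$.
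  By Theorem~\ref{thm:IZ}(ii), some power $b$ of $a$ vanishes on $U_s$.

  Multiplication by $b$ is then zero on the stalks at $s$ of the sheaves $R^*f_*K$.
  These sheaves are lisse and $S$ is connected, so it is zero on the sheaves themselves.
  It therefore raises the Leray filtration on $\oH^*(U;K)$ by one step.
  Since $S$ has cohomological dimension at most $2\dim S$, we get $b^{2\dim S+1}|_U=0$.
\end{proof}

\section{Elementary abelian subgroups}

\subsection{The ring \texorpdfstring{$\oR^*(X)$}{R(X)}}

A \emph{family of $A$-points} parametrized by an algebraic space $T$ is a morphism $T\times BA\to X$.
It amounts to an object $x\in X(T)$ with an action $\rho$ of $A$, and gives an $A$-point $\xi_t=(x_t,\rho_t)$ for every $t\in T(k)$.

\begin{defn}\label{defn:R}
  An element $y\in\oR^n(X)$ assigns a class $y_\xi\in\oH^n(BA)$ to every $A$ and every isomorphism class of $A$-points $\xi$, subject to two conditions.
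  \begin{enumerate}[label=(\roman*),leftmargin=*]
    \item For every homomorphism $\phi:A'\to A$, we have $y_{\xi\circ B\phi}=\phi^*y_\xi$.
    \item For every family of $A$-points, the function $t\mapsto y_{\xi_t}$ is locally constant.
  \end{enumerate}
\end{defn}

The sum $\oR^*(X)$ is a graded-commutative algebra, contravariant in $X$.
By (i), its elements are determined by their values on faithful points.
For $a\in\oH^n(X)$, the classes $\xi^*a$ satisfy (ii) by the Künneth formula for $T\times BA$.
This defines $q:\oH^*(X)\to\oR^*(X)$.

\begin{lem}\label{lem:rank}
  The number $r(X)$ is finite.
\end{lem}

\begin{proof}
  The inertia of $X$ is of finite type, so the stabilizers have bounded dimension and a bounded number of components.
  It remains to bound the rank of $A\subseteq G(k)$ for a smooth connected algebraic group $G$ in terms of its dimension.
  We claim it is at most $2\dim G$.
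  By Chevalley's theorem we may assume that $G$ is an abelian variety, unipotent, or reductive.
  The first two cases are clear.
  In the third, the adjoint representation has kernel contained in a torus, and elementary abelian $\ell$-subgroups of $\mathrm{GL}_d(k)$ have rank at most $d$.
\end{proof}

\begin{lem}\label{lem:kernel}
  In a family of $A$-points, the subgroup $\ker(\rho_t)\subseteq A$ is locally constant in $t$.
\end{lem}

\begin{proof}
  We may assume that $T$ is an affine scheme.
  Fix $a\in A$.
  Since the diagonal of $X$ is separated, the locus where $\rho(a)=1$ is a closed subscheme $V(I)\subseteq T$.
  The automorphisms of $x|_{V(I^2)}$ which are trivial on $V(I)$ form the additive group of a $k$-vector space.
  This group has no $\ell$-torsion, so $\rho(a)=1$ on $V(I^2)$.
  Thus $I=I^2$, and $V(I)$ is also open.
\end{proof}

\subsection{Equivariant charts}

The following charts are a variant of the fibre powers used in \cite[\S 6]{LMB}.

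\begin{constr}\label{constr:chart}
  Fix a smooth surjection $P\to X$ from an affine scheme.
  Let $W=W_A$ be the fibre product over $X$ of copies of $P$ indexed by the elements of $A$, with $A$ permuting the factors.
  The map from $W$ to the product of these copies over $k$ is a base change of an iterated diagonal of $X$.
  Hence $W$ is a separated algebraic space, and the fixed loci $W^{A'}$, for $A'\subseteq A$, are closed.

  The quotient $[W/A]$ classifies triples consisting of an object $x\in X(T)$, an $A$-torsor $E\to T$, and a lift of $x|_E$ to $P$.
  Recording $x$ and $E$, respectively, gives morphisms
  \[ X\xleftarrow{\ g\ }[W/A]\xrightarrow{\ \pi\ }BA. \]
  The morphism $g$ is smooth, since $W\to X$ is.
  For each $A'\subseteq A$, the composite
  \begin{equation}\label{eq:family}
    W^{A'}\times BA'\to[W/A]\xrightarrow{\ g\ }X
  \end{equation}
  is a family of $A'$-points.
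\end{constr}

\begin{lem}\label{lem:chart}
  Every $A$-point of $X$ is isomorphic to a member of the family \eqref{eq:family} parametrized by $W^A$.
  Consequently, there are finitely many faithful points $\xi_i:BA_i\to X$ such that $\oR^*(X)\to\prod_i\oH^*(BA_i)$ is injective.
\end{lem}

\begin{proof}
  Let $\xi=(x,\rho)$ be an $A$-point, and choose a lift of $x$ to $P(k)$.
  Together with $\xi$ and the universal torsor $\Spec(k)\to BA$, it defines a section $\sigma:BA\to[W/A]$ of $\pi$ with $g\sigma\simeq\xi$.
  Sections of $\pi$ correspond to points of $W^A(k)$, which proves the first claim.

  For the second, let $A$ run through the groups $(\Z/\ell)^s$ with $s\leq r(X)$.
  Choose a faithful point on each connected component of $W_A^A$ that contains one.
\end{proof}

\subsection{Dickson classes}

Let $\beta:\Hom(A,\F)=\oH^1(BA)\to\oH^2(BA)$ be the Bockstein.
Recall that $\oH^*(BA)$ is finite over the subalgebra generated by the image of $\beta$, which is polynomial on $\operatorname{rk}(A)$ generators.

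\begin{constr}\label{constr:dickson}
  Let $X$ be nonempty and put $r=r(X)$.
  For an $A$-point $\xi=(x,\rho)$, set
  \[
    D_\xi(t):=\prod_{\chi\in\Hom(\rho(A),\F)}\bigl(t-\beta(\chi\circ\rho)\bigr)^{\ell^r/|\rho(A)|}\ \in\ \oH^{2*}(BA)[t].
  \]
  The product of $t-v$ over the elements $v$ of a finite $\F$-vector space is an additive polynomial, and so are its $\ell$-th powers.
  We may thus write
  \[ D_\xi(t)=t^{\ell^r}+\sum_{0\leq j<r}d_{j,\xi}\,t^{\ell^j},\qquad d_{j,\xi}\in\oH^{2(\ell^r-\ell^j)}(BA). \]
\end{constr}

\begin{lem}\label{lem:dickson}
  The classes $d_{j,\xi}$ define elements $d_0,\dots,d_{r-1}\in\oR^*(X)$.
  If $\xi$ is a faithful $A$-point, then for every $e\geq0$ the algebra $\oH^*(BA)$ is finite over the subalgebra generated by the $d_{j,\xi}^{\ell^e}$.
\end{lem}

\begin{proof}
  Given $\phi:A'\to A$, restriction of characters from $\rho(A)$ to $\rho\phi(A')$ is surjective, with fibres of cardinality $|\rho(A)|/|\rho\phi(A')|$.
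  Hence $\phi^*D_\xi=D_{\xi\circ B\phi}$.
  The polynomial $D_\xi$ depends only on $\ker(\rho)$, so it is locally constant by Lemma~\ref{lem:kernel}.
  If $\rho$ is injective, then every class in the image of $\beta$ is a root of the monic polynomial $D_\xi^{\ell^e}$, whence the last claim.
\end{proof}

\section{Lifting}

In this section we prove the existence half of Theorem~\ref{thm:B}.
We say that a homogeneous $y\in\oR^*(X)$ is \emph{liftable} if $y^{\ell^e}\in\operatorname{im}(q)$ for some $e\geq0$.

\begin{thm}[Lifting]\label{thm:lift}
  For every stack $X$, every homogeneous element of $\oR^*(X)$ is liftable.
\end{thm}

If $y$ has odd degree, then $y^\ell$ is zero for odd $\ell$ and has even degree for $\ell=2$.
So it suffices to treat elements of even degree, on which $y\mapsto y^\ell$ is additive.
The theorem then follows by noetherian induction from Propositions~\ref{prop:generic} and \ref{prop:glue}.

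\subsection{Generic lifting}

\begin{prop}\label{prop:generic}
  Every nonempty reduced stack has a nonempty open $U$ such that every element of $\oR^*(U)$ of even degree is liftable.
\end{prop}

\begin{proof}
  Take $f:U\to S$ as in Lemma~\ref{lem:gerbe} for $K=\F$, and put $\cH^n:=R^nf_*\F$.
  The fundamental group of $S$ acts by graded algebra automorphisms on the stalk of $\cH^*$, which is finitely generated by Theorem~\ref{thm:IZ}(i).
  Hence there is a connected finite étale Galois cover $S'\to S$ on which all the $\cH^n$ are constant.

  Apply Construction~\ref{constr:chart} to $U$.
  For $A=(\Z/\ell)^s$ with $s\leq r(U)$, put $T_A:=W_A^A\times_SS'$.
  These spaces have finitely many irreducible components in total, each with constructible image in the irreducible scheme $S'$.
  After shrinking $S$, we may assume that every irreducible component of every $T_A$ maps onto $S'$.

  Now let $y\in\oR^n(U)$ with $n$ even, and choose $s_0\in S'(k)$.
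  Conjugate homomorphisms to a stabilizer define isomorphic $A$-points, so Theorem~\ref{thm:IZ}(iii) applies to the restriction of $y$ to the fibre $U_{s_0}$.
  Replacing $y$ by some $y^{\ell^e}$, we find $a_{s_0}\in\oH^n(U_{s_0})$ with $q(a_{s_0})=y|_{U_{s_0}}$.
  It extends to a section $a$ of $\cH^n$ over $S'$.
  We claim that
  \begin{equation}\label{eq:fibrewise}
    q(a_s)=y|_{U_s}\qquad\text{for all } s\in S'(k).
  \end{equation}

  A point $t\in T_A(k)$ over $s\in S'(k)$ gives an $A$-point $\xi_t$ of $U_s$, and all $A$-points of $U_s$ arise in this way (Lemma~\ref{lem:chart}).
  The family $T_A\times BA\to U$ induces a map from the inverse image of $\cH^n$ on $T_A$ to the constant sheaf $\oH^n(BA)$.
  Therefore $t\mapsto\xi_t^*a_s-y_{\xi_t}$ is locally constant.
  It vanishes over $s_0$, and every component of $T_A$ meets the fibre over $s_0$.
  This proves \eqref{eq:fibrewise}.

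  For $\gamma\in\mathrm{Gal}(S'/S)$, it follows that the stalk of $\gamma^*a-a$ at $s_0$ is killed by $q$.
  It is thus nilpotent by Theorem~\ref{thm:IZ}(ii).
  So for large $e$ the section $a^{\ell^e}$ is Galois invariant, and descends to a section $b$ over $S$.

  Finally, consider the multiplicative Leray spectral sequence
  \[ \oH^i(S;\cH^j)\Rightarrow\oH^{i+j}(U). \]
  On each page the differential is a derivation, so it kills the $\ell$-th power of any class of even degree.
  There are only finitely many nonzero columns.
  Hence some $b^{\ell^{e'}}$ is the image of a class $u\in\oH^*(U)$.
  Every $A$-point of $U$ lies in a fibre of $f$, so \eqref{eq:fibrewise} gives $q(u)=y^{\ell^{e+e'}}$.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{prop:glue}
  Let $i:Z\to X$ be a closed immersion with open complement $j:U\to X$, and let $y\in\oR^n(X)$ with $n$ even.
  If $y|_U$ and $y|_Z$ are liftable, then so is $y$.
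\end{prop}

\begin{proof}
  Replacing $y$ by some $y^{\ell^e}$, choose $u\in\oH^n(U)$ and $z\in\oH^n(Z)$ with $q(u)=y|_U$ and $q(z)=y|_Z$.
  Let $K$ be the commutative ring $i^*j_*\F\in\Dbc(Z)$.
  The triangle $\F\to j_*\F\oplus i_*\F\to i_*K$ gives an exact sequence
  \begin{equation}\label{eq:MV}
    \oH^*(X)\to\oH^*(U)\oplus\oH^*(Z)\xrightarrow{\ \lambda-\mu\ }\oH^*(Z;K),
  \end{equation}
  where $\lambda$ and $\mu$ are ring homomorphisms.
  Put $\delta:=\lambda(u)-\mu(z)$.

  It is enough to prove that $\delta$ is nilpotent.
  Indeed, we have
  \[ \delta^{\ell^e}=\lambda(u^{\ell^e})-\mu(z^{\ell^e}). \]
  If this vanishes, then $(u^{\ell^e},z^{\ell^e})$ comes from a class $a\in\oH^*(X)$ by \eqref{eq:MV}.
  Every $A$-point of $X$ factors through $U$ or $Z$, so $q(a)=y^{\ell^e}$.

  \emph{Step 1: a nilpotent class on a chart.}
  Fix $A$, and let $W$, $g$, $\pi$ be as in Construction~\ref{constr:chart}.
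  Fix a connected component $C$ of $W^A$, and let $\theta\in\oH^n(BA)$ be the constant value of $y$ on the family parametrized by $C$.

  Let $V\subseteq W$ be obtained by removing, for every subgroup $A'\subseteq A$, all connected components of $W^{A'}$ other than the one containing $C$.
  The fixed loci are closed, so $V$ is an open neighbourhood of $C$.
  It is $A$-stable because $A$ preserves each $W^{A'}$ and fixes $C$.
  Let $V_U\subseteq V$ be the inverse image of $U$, and put
  \[ \epsilon:=g^*u-\pi^*\theta\ \in\ \oH^n([V_U/A]). \]

  A faithful point of $[V_U/A]$ is given by a subgroup $A'\subseteq A$ and a point $v\in V_U^{A'}(k)$.
  The restriction of $g^*u$ to it is the value of $y$ on the member of the family \eqref{eq:family} indexed by $v$.
  By the choice of $V$, the point $v$ lies in the same connected component of $W^{A'}$ as $C$.
  By Definition~\ref{defn:R}, this value is therefore $\theta|_{BA'}$.
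  So $\epsilon$ vanishes on all faithful points, and it is nilpotent by Theorem~\ref{thm:nilp}.

  There are only finitely many pairs $(A,C)$ with $A=(\Z/\ell)^s$ and $s\leq r(X)$.
  Choose $N$ such that $\epsilon^N=0$ for all of them.

  \emph{Step 2: restriction of $\delta$ to a point.}
  Let $\xi$ be a faithful $A$-point of $Z$, with $A$ one of these groups.
  By Lemma~\ref{lem:chart} we have $i\xi\simeq g\sigma$, where $\sigma$ is the section of $\pi$ defined by a point of some component $C$ of $W^A$.
  Use the notation of Step~1 for this pair, so that $\sigma$ factors through $[V/A]$, and let $j':[V_U/A]\to[V/A]$ be the inclusion.
  Since $g$ is smooth, base change gives an isomorphism of rings
  \[ \xi^*K\simeq\sigma^*g^*j_*\F\simeq\sigma^*j'_*\F. \]
  Restriction along $\sigma$ thus defines a ring homomorphism
  \[ \tau:\oH^*([V_U/A])=\oH^*([V/A];j'_*\F)\to\oH^*(BA;\xi^*K). \]
  By naturality, $\tau(g^*u)=\xi^*\lambda(u)$.
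  Since $\pi\sigma=\mathrm{id}$, the class $\tau(\pi^*\theta)$ is the image of $\theta$ under the unit $\F\to\xi^*K$.
  As $\theta=y_{i\xi}=\xi^*z$, this image is $\xi^*\mu(z)$.
  Hence $\xi^*\delta=\tau(\epsilon)$, and so $\xi^*(\delta^N)=0$.

  This holds for every faithful point of $Z$.
  Theorem~\ref{thm:nilp}, now applied to $Z$ and the ring $K$, shows that $\delta^N$ is nilpotent.
\end{proof}

\section{Finite generation}

\subsection{A finiteness criterion}

Given classes $\zeta_1,\dots,\zeta_c\in\oH^*(X)$ of positive even degrees, we write $\F[\zeta]$ for the graded polynomial ring on these symbols.
It acts on $\oH^*(Y;K)$ for every $Y\to X$ and $K\in\Dbc(Y)$.

\begin{prop}\label{prop:criterion}
  Suppose that $\oH^*(BA)$ is finite over $\F[\zeta]$ for every $A$ and every faithful $A$-point of $X$.
  Then $\oH^*(X;K)$ is finite over $\F[\zeta]$ for every $K\in\Dbc(X)$.
\end{prop}

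We will use the Koszul object
\[ Q:=\bigotimes_{i=1}^c\Cone\bigl(\zeta_i:\F[-\deg\zeta_i]\to\F\bigr)\ \in\ \Dbc(X), \]
and denote its inverse images by the same letter.

\begin{lem}\label{lem:koszul}
  For $Y\to X$ and $K\in\Dbc(Y)$, the module $\oH^*(Y;K)$ is finite over $\F[\zeta]$ if and only if $\oH^*(Y;K\otimes Q)$ is finite-dimensional.
\end{lem}

\begin{proof}
  Put $M=\oH^*(Y;K)$ and $M'=\oH^*(Y;K\otimes\Cone(\zeta_i))$.
  Up to shifts of the grading, there is an exact sequence of $\F[\zeta]$-modules
  \[ 0\to M/\zeta_iM\to M'\to\ker(\zeta_i:M\to M)\to0. \]
  If $M$ is finite, then $M'$ is finite and killed by $\zeta_i^2$.
  Moreover, any $\zeta_j$ acting nilpotently on $M$ does so on $M'$.
  Conversely, if $M'$ is finite, then so is $M/\zeta_iM$.
  Since $M$ is bounded below, it is then finite by the graded Nakayama lemma.
  Now apply these remarks to the factors of $Q$ one at a time.
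\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
  Suppose first that $X=BG$.
  By Lemma~\ref{lem:chart}, $\oH^*(BG)/\ker(q)$ embeds in a finite product of algebras $\oH^*(BA_i)$ attached to faithful points.
  It is therefore finite over $\F[\zeta]$.
  By Theorem~\ref{thm:IZ}(i) and (ii), the ideal $\ker(q)$ is finitely generated and nilpotent.
  Hence $\oH^*(BG)$ is finite over $\F[\zeta]$, and so is $\oH^*(BG;K)$ by Theorem~\ref{thm:IZ}(i).

  In general we use noetherian induction.
  Choose $f:U\to S$ as in Lemma~\ref{lem:gerbe} for the complex $K\otimes Q$, and let $s\in S(k)$.
  By the case just treated and Lemma~\ref{lem:koszul}, $\oH^*(U_s;K\otimes Q)$ is finite-dimensional.
  The lisse sheaves $R^nf_*(K\otimes Q)$ therefore vanish for large $n$.
  It follows that $\oH^*(U;K\otimes Q)$ is finite-dimensional, so that $\oH^*(U;K)$ is finite over $\F[\zeta]$.

  Let $i:Z\to X$ be the complement of $U$.
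  In the exact sequence of $\F[\zeta]$-modules
  \[ \oH^*(Z;i^!K)\to\oH^*(X;K)\to\oH^*(U;K), \]
  the first term is finite by the induction hypothesis.
  Hence so is the middle term.
\end{proof}

\subsection{Proofs of the main results}\label{ssec:proofs}

\begin{thm}[Noether normalization]\label{thm:noether}
  Let $X$ be a nonempty stack and $r=r(X)$.
  There are algebraically independent classes $\zeta_1,\dots,\zeta_r\in\oH^*(X)$ of positive even degrees such that the following are finite over $\F[\zeta]$:
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
    \item the algebra $\oH^*(BA)$, for every faithful $A$-point of $X$;
    \item the module $\oH^*(X;K)$, for every $K\in\Dbc(X)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:lift}, there are $e\geq0$ and classes $\zeta_j$ with $q(\zeta_j)=d_{j-1}^{\ell^e}$ for $1\leq j\leq r$.
  Then (i) is Lemma~\ref{lem:dickson}, and (ii) follows by Proposition~\ref{prop:criterion}.
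  Taking $A$ of rank $r$ in (i) shows that the $\zeta_j$ are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  The obstruction to lifting a class from $\Z/\ell^a$ to $\Z/\ell^{a+1}$ is given by the connecting map $\oH^*(X;\Z/\ell^a)\to\oH^{*+1}(X;\F)$.
  This map is a derivation, so it kills $\ell$-th powers of classes of even degree.
  Replacing the classes $\zeta_j$ of Theorem~\ref{thm:noether} by powers, we may thus assume that they lift to $\tilde\zeta_j\in\oH^*(X;\Lambda)$.

  Every $K\in\Dbc(X;\Lambda)$ is a finite iterated extension of shifts of constructible $\F$-sheaves.
  On the cohomology of such a sheaf, $\tilde\zeta_j$ acts as $\zeta_j$.
  Hence $\oH^*(X;K)$ is finite over $\Lambda[\tilde\zeta_1,\dots,\tilde\zeta_r]$.
  Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  In view of Theorems~\ref{thm:nilp} and \ref{thm:lift}, only the uniformity remains.
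  Since $\oH^*(X)$ is noetherian, $\ker(q)$ is generated by finitely many nilpotent homogeneous elements, so it is a nilpotent ideal.

  By Lemma~\ref{lem:chart} and Theorem~\ref{thm:noether}(i), the $\F[\zeta]$-module $\oR^{2*}(X)$ has finitely many homogeneous generators $y_i$.
  Choose $e$ such that every $y_i^{\ell^e}$ lies in the image of $q$.
  By additivity of Frobenius, $y^{\ell^e}$ lies in the image for every $y$ of even degree.
  The exponent $\ell^{e+1}$ then works in all degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
  By Theorem~\ref{thm:noether}, $\oH^*(X)$ is a finite faithful graded module over a polynomial ring in $r(X)$ variables of even degrees.
  This gives (i).

  For (ii), suppose that no element of order $\ell$ is killed.
  Then $f$ takes faithful points to faithful points, so Proposition~\ref{prop:criterion} applies to the classes $f^*\zeta_j$ on $Y$.
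  Conversely, suppose that $\oH^*(Y)$ is finite over $\oH^*(X)$, and let $\xi$ be a faithful $\Z/\ell$-point of $Y$.
  By Theorem~\ref{thm:noether}(i) for $Y$, the map $(f\xi)^*:\oH^*(X)\to\oH^*(B\Z/\ell)$ is finite.
  Its target is infinite-dimensional, so $f\xi$ cannot factor through $\Spec(k)$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

We now prove Theorem~\ref{thm:D}.
In each example the cohomology is infinite-dimensional while every homogeneous class of positive degree is nilpotent.
This rules out finite generation.

\subsection{Non-separated diagonal}

Let $A=\Z/\ell$, and let $G$ be the quotient of the constant group scheme $A\times\A^1$ over $\A^1$ by the open subgroup $(A\times\Gm)\cup(\{0\}\times\A^1)$.
This is a non-separated étale group scheme, with fibre $A$ at the origin and trivial fibres elsewhere.
Its classifying stack $X$ is étale over $\A^1$.
It is the union of the open $U=\Gm$ and the divisor $Z=BA$, whose normal bundle is trivial.

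The Gysin map $\oH^{n-2}(BA)\to\oH^n(X)$ is surjective for $n\geq2$ and bijective for $n\geq3$.
Thus $\oH^*(X)$ is infinite-dimensional.
A class of degree at least $2$ vanishes on $U$, and also on $Z$ by the self-intersection formula.
Its square is zero by the argument of Lemma~\ref{lem:product}.
This proves Theorem~\ref{thm:D}(i).

\subsection{Rational coefficients}

In this subsection cohomology has coefficients in $\Ql$.
The cubic $C=\{zw+z^3+w^3=0\}\subseteq\A^2$ is irreducible, and its only singularity is a node at the origin.
Hence
\[ Y:=\{uv=zw+z^3+w^3\}\subseteq\A^4 \]
is a normal threefold whose only singular point is the origin $o$.
Choose another point $y\in Y(k)$.

\begin{lem}\label{lem:H2}
  We have $\oH^2(Y\smallsetminus\{o,y\})=0$.
\end{lem}

\begin{proof}
  By purity we may ignore $y$.
  In the smooth variety $Y\smallsetminus\{o\}$, the divisor of $u$ is the irreducible variety $(C\times\A^1)\smallsetminus\{o\}$.
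  Its complement $\Gm\times\A^2$ has no cohomology in degree $2$.
  So $\oH^2(Y\smallsetminus\{o\})$ is spanned by the class of this divisor, which is principal.
\end{proof}

Let $N=\{uv=ab\}\subseteq\A^4$ be the cone over $\PP^1\times\PP^1$, and let $L$ be the inverse image of $\mathcal{O}(1,0)$ on $N\smallsetminus\{0\}$.
By the Gysin sequence, $c_1(L)\neq0$.
Since $N$ has the cohomology of a point, the boundary of $c_1(L)$ in $\oH^3_{\{0\}}(N)$ is nonzero.

Separating the branches of $C$, we obtain a connected pointed scheme $(Y',o')$ with étale maps to $(Y\smallsetminus\{y\},o)$ and to $(N,0)$.
We may assume that $o'$ is the only point over $o$ and the only point over $0$.
Write $L$ also for the induced line bundle on $Y'':=Y'\smallsetminus\{o'\}$.
By excision, its class $c\in\oH^2(Y'')$ has nonzero boundary in $\oH^3_{\{o'\}}(Y')$.
In other words,
\begin{equation}\label{eq:noext}
  c\notin\operatorname{im}\bigl(\oH^2(Y')\to\oH^2(Y'')\bigr).
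\end{equation}

\begin{constr}
  Let $S$ be the blow-up of $Y$ at $y$, and put $S^\circ:=S\smallsetminus\{o\}$.
  The schemes $S^\circ$ and $Y'$ form an elementary Nisnevich cover of $S$, with fibre product $Y''$.
  Let $X\to S$ be the $\Gm$-gerbe obtained from $L$ by the Mayer--Vietoris boundary $\Pic(Y'')\to\oH^2(S;\Gm)$.
  It is trivialized over $S^\circ$ and over $Y'$, and the two trivializations differ by $L$.
  The stack $X$ is normal and has affine diagonal.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(ii)}]
  The exceptional divisor $E\simeq\PP^2\times B\Gm$ lies in the smooth locus of $X$.
  The composite $\oH^*(E)\to\oH^{*+2}(X)\to\oH^{*+2}(E)$ is multiplication by $c_1(\mathcal{O}(-1))$, which has infinite rank.
  So $\oH^*(X)$ is infinite-dimensional.

  The trivializations identify the cohomology of $X$ over $S^\circ$ and over $Y'$ with $\oH^*(S^\circ)[t]$ and $\oH^*(Y')[t']$.
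  Over $Y''$ we have $t=t'+c$, after replacing $L$ by its inverse if necessary.
  Let $a\in\oH^{2n}(X)$ with $n>0$, and write its two restrictions as
  \[ \sum_i a_it^{n-i}\quad\text{and}\quad\sum_i a'_it'^{\,n-i},\qquad a_i\in\oH^{2i}(S^\circ),\ a'_i\in\oH^{2i}(Y'). \]
  The map $Y''\to S^\circ$ factors through $Y\smallsetminus\{o,y\}$, so $a_1|_{Y''}=0$ by Lemma~\ref{lem:H2}.
  Comparing the coefficients of $t'^{\,n}$ and $t'^{\,n-1}$ over $Y''$ gives
  \[ a'_0=a_0\in\Ql,\qquad a'_1|_{Y''}=na_0c. \]
  By \eqref{eq:noext}, this forces $a_0=a'_0=0$.

  Thus $a$ is nilpotent over $S^\circ$ and zero over $o$.
  By the argument of Lemma~\ref{lem:product}, it is nilpotent.
  Classes of odd degree have square zero, so the proof is complete.
\end{proof}

\begin{rem}
  On this gerbe, the stabilizers act trivially on every vector bundle.
  Indeed, a nonzero summand of nonzero weight would have a first Chern class with $a_0\neq0$.
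  All Chern classes of vector bundles therefore come from $S$ and are nilpotent, also modulo $\ell$.
  Nevertheless, $\oH^{2*}(X;\F)$ has Krull dimension one by Corollary~\ref{cor:C}.
  The computation above shows the source of the difference: modulo $\ell$, the obstruction $na_0c$ vanishes when $\ell$ divides $n$.
\end{rem}

\end{document}
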